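\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{claim}{Claim}[section]

\begin{document}

\title{Breaking the factor two for stable sets in even hole-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is {\em even hole-free} if it has no induced cycle of even length. By the bisimplicial vertex theorem of Chudnovsky and Seymour, such a graph $G$ satisfies $\chi(G)\le 2\omega(G)-1$, and hence $|V(G)|<2\alpha(G)\omega(G)$. The factor 2 has been improved for many subclasses. We give the first improvement of the factor in the second inequality for the whole class: there is an absolute constant $\varepsilon>0$ such that every even hole-free graph $G$ satisfies $|V(G)|\le(2-\varepsilon)\alpha(G)\omega(G)$. Equivalently, its fractional clique cover number is at most $(2-\varepsilon)\alpha(G)$. We do not obtain the corresponding bound for the chromatic number.
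\end{abstract}

\section{Introduction}

Graphs are finite and simple, and terms not defined here are used as in \cite{BM08}. We write $\chi(G)$, $\omega(G)$ and $\alpha(G)$ for the chromatic number, clique number and stability number of $G$. A {\em hole} is an induced cycle with at least four vertices, and $G$ is {\em even hole-free} if all its holes have odd length. A {\em clique blowup} of $G$ is obtained by replacing each vertex with a (possibly empty) clique of twins. A {\em binding function} of a class of graphs is a function $f$ with $\chi(G)\le f(\omega(G))$ for all its members \cite{G75}.

A vertex is {\em bisimplicial} if its neighborhood is the union of two cliques. Chudnovsky and Seymour \cite{CS2023} proved that every nonempty even hole-free graph has such a vertex. This gives the binding function $2\omega-1$, which is still the best one known.

Much more is known when a further graph is excluded. Kloks, M\"uller and Vu\v{s}kovi\'c \cite{KMV2009} obtained $\omega+1$ for (diamond, even hole)-free graphs. The bound $\frac32\omega$ was obtained by Cameron, Chaplick and Ho\`ang \cite{CCH18} for (pan, even hole)-free graphs, and by Cameron, da Silva, Huang and Vu\v{s}kovi\'c \cite{CdHV2018} for (cap, even hole)-free graphs. Chen, Xu and Xu \cite{CXX} showed that the optimal binding function of the last class is $\lceil\frac54\omega\rceil$. Their question about graphs of that class without short odd holes was answered by Liu, Sun and Wang \cite{LSW} and by Deng and Zhu \cite{DZ}. Huang, Zhou and Chang \cite{HZC} proved the bound $\lceil\frac54\omega\rceil$ for ($P_7$, even hole)-free graphs, and asked for it in all even hole-free graphs. For the whole class, however, even the following is unanswered.

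\begin{problem}\label{pro}
Is there an $\varepsilon>0$ such that $\chi(G)\le(2-\varepsilon)\omega(G)$ for every even hole-free graph $G$?
\end{problem}

The sharpness of the bounds in \cite{CXX} is shown by the inequality $\chi(G)\ge |V(G)|/\alpha(G)$, applied to clique blowups of odd holes. The theorem of \cite{CS2023} gives
$$|V(G)|\le(2\omega(G)-1)\alpha(G)\quad\mbox{and}\quad |V(G)|\le(2\alpha(G)-1)\omega(G),$$
and as far as we know no constant below 2 was available here either. So it was conceivable that counting alone could show $2\omega-1$ to be asymptotically optimal. We prove that it cannot. A positive answer to Problem~\ref{pro} would imply our main theorem. We do not settle Problem~\ref{pro} itself, and the closing remark explains where our method stops.

The first step is to show that few vertices of a family of disjoint cliques see an almost maximum clique outside their own. Let $\mathcal A$ be a family of pairwise disjoint cliques of $G$. A vertex $a\in A\in\mathcal A$ is {\em $\gamma$-heavy} if $N(a)\setminus A$ contains a clique of size greater than $(1-\gamma)\omega(G)$.

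\begin{theorem}\label{heavy}
For every $\eta\in(0,1]$ there is a number $g(\eta)>0$ with the following property. If $G$ is an even hole-free graph on $n$ vertices and $\mathcal A$ is a family of at most $2n/\omega(G)$ pairwise disjoint cliques of $G$, then at most $\eta n$ vertices are $g(\eta)$-heavy.
\end{theorem}

\begin{theorem}\label{main}
There is an $\varepsilon>0$ such that every even hole-free graph $G$ satisfies
$$|V(G)|\le(2-\varepsilon)\,\alpha(G)\,\omega(G).$$
Moreover, the fractional clique cover number of $G$ is at most $(2-\varepsilon)\alpha(G)$.
\end{theorem}

Here is the idea. Repeatedly deleting a bisimplicial vertex with its neighbors gives the factor 2. If this is nearly tight, then almost every step deletes two almost maximum cliques. At a typical step we leave behind a few new vertices of weight zero, called marks, and the graph stays even hole-free. Each mark is deleted later, and the clique deleted with it is almost maximum only if it attaches to the earlier step in a special way. A parity argument forces each step to have many such cliques attached, and a counting argument shows that there are too few of them.

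Section 2 contains the notation and several lemmas on bisimplicial vertices. Theorems~\ref{heavy} and \ref{main} are proved in Sections 3 and 4.

\section{Notations and Preliminary Results}

Two disjoint vertex sets are {\em complete} ({\em anticomplete}) to each other if all (none) of the possible edges between them are present. We write $N[v]=N(v)\cup\{v\}$. We use two published results.

\begin{lemma}[\cite{CS2023}]\label{bisimplicial}
Every nonempty even hole-free graph has a bisimplicial vertex.
\end{lemma}

\begin{lemma}[\cite{M72}]\label{mader}
Every graph of average degree at least $12$ has a $3$-connected subgraph.
\end{lemma}

By Lemma~\ref{bisimplicial}, an even hole-free graph $G$ has an {\em elimination ordering}, in which the later neighbors of each vertex are covered by two cliques. So its average degree is less than $4\omega(G)$, and for every $C>0$,
\begin{equation}\label{degree}
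\mbox{at most $4|V(G)|/C$ vertices have degree greater than $C\omega(G)$.}
\end{equation}
Since there is no 4-hole, we also have the following.
\begin{itemize}
\item[(O1)] If $Q$ is a clique and $u,u'\notin Q$ are adjacent, then one of $N(u)\cap Q$ and $N(u')\cap Q$ contains the other.
\end{itemize}

In the rest of this section, $F$ is an even hole-free graph, $v$ is a bisimplicial vertex of $F$, and $N(v)$ is partitioned into two cliques $A$ and $B$, the {\em sides} of $v$. Let $O=V(F)\setminus N[v]$. A {\em pair} $(a,b)$ consists of nonadjacent vertices $a\in A$ and $b\in B$. As $v$ lies in no hole of length 4 or 6, every pair $(a,b)$ satisfies:
\begin{itemize}
\item[(O2)] no vertex of $O$ is adjacent to both $a$ and $b$;
\item[(O3)] no induced path of length four joins $a$ to $b$ with its interior in $O$.
\end{itemize}
A {\em link} of $(a,b)$ is an edge $xy$ of $F[O]$ with $x\in N(a)$ and $y\in N(b)$. A clique $K\subseteq O$ {\em covers} $(a,b)$ if $K\subseteq N(a)\cup N(b)$.

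Let $b\in B$ and $A^*\subseteq A\setminus N(b)$. To {\em fold} $F$ at $(A^*,b)$ is to delete $N[v]$ and add a clique $\{z_a: a\in A^*\}$, where the neighbors of $z_a$ in $O$ are those adjacent to $a$ or to $b$. We call $z_a$ a {\em mark}, and $a,b$ its {\em ports}. Folding is a variant of the struction of Ebenegger, Hammer and de Werra \cite{EHW} and of $t$-contraction \cite{GS}.

\begin{lemma}\label{fold}
The graph $F'$ obtained by folding $F$ at $(A^*,b)$ is even hole-free, and $\alpha(F')\le\alpha(F)-1$.
\end{lemma}

\begin{proof}
A stable set of $F'$ has at most one new mark. If it has none, add $v$. If it has $z_a$, replace $z_a$ by $a$ and $b$. In both cases we get a larger stable set of $F$.

Let $H$ be a hole of $F'$. It has at most two new marks, and if it has none it is a hole of $F$. If it has two, say $z_a$ and $z_{a'}$, then no vertex of $H\cap O$ is adjacent to $b$, and replacing them by $a$ and $a'$ gives a hole of $F$. Suppose it has just one, $z_a$. If both neighbors of $z_a$ in $H$ are adjacent to $a$, or both to $b$, replace $z_a$ by that port. Otherwise replace $z_a$ by the path $avb$. In every case we get a hole of $F$ with the same parity as $H$.
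\end{proof}

\begin{lemma}\label{laminar}
Let $a_0,a_1,a_2\in A$ be distinct, and for $i\in\{1,2\}$ let $x_i\in O$ be adjacent to $a_0$ and $a_i$ but not to $a_{3-i}$. Then no connected set anticomplete to $\{a_0,a_1,a_2\}$ contains neighbors of both $x_1$ and $x_2$.
\end{lemma}

\begin{proof}
By (O1), $x_1$ and $x_2$ are nonadjacent. An induced path between them through such a set forms a hole with $x_1a_0x_2$, and another with $x_1a_1a_2x_2$. One of these is even.
\end{proof}

\begin{lemma}\label{type}
Let $(a,b)$, $(a,b')$ and $(a',b)$ be pairs, with $a'b'\in E(F)$. Then either every link $xy$ of $(a,b)$ has $xa'\in E(F)$ and $yb'\notin E(F)$, or every link $xy$ of $(a,b)$ has $xa'\notin E(F)$ and $yb'\in E(F)$.
\end{lemma}

\begin{proof}
Let $xy$ be a link. By (O2), $x$ is anticomplete to $\{b,b'\}$ and $y$ is anticomplete to $\{a,a'\}$. If both $xa'$ and $yb'$ are edges, then $xyb'a'x$ is a 4-hole. If neither is, then $axybb'a'a$ is a 6-hole. So each link is of one of the two kinds.

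Suppose that $xy$ is of the first kind and $x_2y_2$ is of the second. Then $xy_2$ and $x_2y$ are not edges, since they would be links of neither kind. If $xx_2$ is an edge, the path $a'xx_2y_2b$ contradicts (O3). If $yy_2$ is an edge, so does $axyy_2b'$. Hence $axyby_2x_2a$ is a 6-hole, a contradiction.
\end{proof}

\begin{lemma}\label{square}
Let $\{a_1,a_2\}\subseteq A$ be anticomplete to $\{b_1,b_2\}\subseteq B$. Let $X_i$ be the set of vertices of $O$ adjacent to $a_i$ but not to $a_{3-i}$, and define $Y_j$ in the same way from $b_1,b_2$. Then $X_i$ is anticomplete to $Y_j$ for some $i,j\in\{1,2\}$.
\end{lemma}

\begin{proof}
Suppose not. By (O1), $X_1$ is anticomplete to $X_2$, and $Y_1$ to $Y_2$. By (O2), $X_1\cup X_2$ is anticomplete to $\{b_1,b_2\}$, and $Y_1\cup Y_2$ to $\{a_1,a_2\}$. We first note:
\begin{itemize}
\item[$(*)$] if $xy$ is an $X_1$--$Y_j$ edge and $x'y'$ is an $X_2$--$Y_{3-j}$ edge, then exactly one of $xy'$ and $x'y$ is an edge.
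\end{itemize}
Indeed, if both are edges we have a 4-hole, and if neither is, then $a_1xyb_jb_{3-j}y'x'a_2a_1$ is an 8-hole.

For $i\in\{1,2\}$, take an $X_i$--$Y_i$ edge $x_iy_i$. By $(*)$ and symmetry, we may assume that $x_1y_2$ is an edge. Take an $X_2$--$Y_1$ edge $xy$. By $(*)$, exactly one of $x_1y$ and $xy_2$ is an edge.

Suppose that $x_1y$ is the edge. Then $x\ne x_2$, and $(*)$ applied to $x_1y$ and $x_2y_2$ shows that $x_2y$ is not an edge. If $xx_2$ is an edge, then $b_1yxx_2y_2b_2b_1$ is a 6-hole; otherwise $x_1yxa_2x_2y_2x_1$ is one.

Suppose that $xy_2$ is the edge. Then $y\ne y_1$, and $(*)$ applied to $x_1y_1$ and $xy_2$ shows that $xy_1$ is not an edge. If $yy_1$ is an edge, then $a_1x_1y_1yxa_2a_1$ is a 6-hole; otherwise $y_2x_1y_1b_1yxy_2$ is one.
\end{proof}

\begin{lemma}\label{twocliques}
Let $(a,b)$ and $(a',b)$ be pairs, and let $K,K'\subseteq O$ be disjoint cliques. Suppose that $K$ covers $(a,b)$ but not $(a',b)$, and $K'$ covers $(a',b)$ but not $(a,b)$. If $y\in K\cap N(b)$ is adjacent to $y'\in K'\cap N(b)$, then $y'$ is complete to $K$ or $y$ is complete to $K'$.
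\end{lemma}

\begin{proof}
Let $U=K\setminus(N(a')\cup N(b))$ and $U'=K'\setminus(N(a)\cup N(b))$. Both sets are nonempty. For $x\in U$ and $x'\in U'$, the cycle $axyy'x'a'a$ has a chord, and by (O1) and (O2) this chord is $xy'$ or $x'y$. So by symmetry we may assume that $y'$ is complete to $U$.

Fix $x\in U$, and suppose that $u\in K\setminus U$ is nonadjacent to $y'$. If $u\in N(b)$, then $xuby'x$ is a 4-hole. Otherwise $u\in N(a')$, and the path $a'uxy'b$ contradicts (O3).
\end{proof}

\section{Proof of Theorem~\ref{heavy}}

We find an even hole by random sparsification, in the spirit of the work of K\"uhn and Osthus \cite{KO} on induced subdivisions. Write $\omega=\omega(G)$, and let
$$C=\frac{16}{\eta},\quad h=\frac{\eta}{8},\quad p=\frac{h}{240C},\quad q=\frac{p\eta}{2},\quad L=\frac{240}{hq},\quad \gamma=g(\eta)=e^{-L}.$$
Suppose that more than $\eta n$ vertices are $\gamma$-heavy. Let $H$ be the set of $\gamma$-heavy vertices of degree at most $C\omega$, and call $A\in\mathcal A$ a {\em source} if $|A\cap H|\ge h\omega$. By (\ref{degree}), at most $\eta n/4$ heavy vertices lie outside $H$. At most $2hn=\eta n/4$ vertices of $H$ lie outside the sources. So the number $t$ of sources is at least $\eta n/(2\omega)$.

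For each source $A$ and each $a\in A\cap H$, fix a clique $S_a\subseteq N(a)\setminus A$ with $|S_a|>(1-\gamma)\omega$. By (O1), we can list its vertices as $s_1,s_2,\ldots$ so that the sets $N(s_i)\cap A$ decrease. Then $(N(s_i)\cap A)\cup\{s_1,\ldots,s_i\}$ is a clique, and so
$$M_a:=\sum_{s\in S_a}\frac1{|N(s)\cap A|}\ge\sum_{i=1}^{|S_a|}\frac1{\omega-i}\ge\ln\frac{\omega}{\omega-|S_a|}\ge L.$$
For $s\in S_a$, call $(a,s)$ a {\em candidate} of $A$, and let
$$\pi(a,s)=\frac{1}{|A\cap H|\cdot M_a\cdot|N(s)\cap A|}.$$
Summing over the candidates of $A$ with a given $a$, or with a given $s$, we get
\begin{equation}\label{pi}
\sum_s\pi(a,s)=\frac1{|A\cap H|}\le\frac1{h\omega},\qquad \sum_a\pi(a,s)\le\frac1{h\omega L}.
\end{equation}

Make the following independent choices. Activate each source with probability $p$. Put each vertex of $G$ into a set $I$ with probability $q/\omega$. Approve each candidate $(a,s)$ with probability $24\omega\pi(a,s)/q$, which is at most $\frac1{10}$ by (\ref{pi}). A candidate $(a,s)$ of $A$ is {\em selected} if it is approved, $A$ is active and $s\in I$. This has probability $24p\,\pi(a,s)$, so the expected number of selected candidates is $24pt$.

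Fix an elimination ordering of $G$. A selected candidate $(a,s)$ of $A$ is {\em kept} unless one of the following occurs:
\begin{itemize}
\item[(1)] a later neighbor of $s$ is in $I$;
\item[(2)] a neighbor of $a$ other than $s$ is in $I$;
\item[(3)] another candidate $(a',s)$ of $A$ is selected;
\item[(4)] a candidate $(u,s')$ of another source is selected, with $u\in N(a)$ and $s'\ne s$.
\end{itemize}
Given that $(a,s)$ is selected, these events have probability at most $2q$, $Cq$, $24/(qhL)$ and $24pC/h$, respectively, by (\ref{pi}). The sum of these four numbers is less than $\frac3{10}$.

Let $\Gamma$ be the bipartite graph between the active sources and $I$, with an edge $As$ for each kept candidate $(a,s)$ of $A$. We say that $a$ {\em represents} this edge. By (3), $\Gamma$ is simple. Its expected number of edges is more than $16pt$, and its expected number of vertices is $pt+qn/\omega\le2pt$. So for some outcome $\Gamma$ has average degree at least 12. By Lemma~\ref{mader} and Menger's theorem, some two sources are joined in $\Gamma$ by three internally disjoint paths.

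By (1), the vertices of $I$ on these paths are pairwise nonadjacent in $G$. In particular, none of them is a representative. By (2), the representative of $As$ has no neighbor in $I$ other than $s$, so different edges have different representatives. By (4), representatives from different sources are nonadjacent unless their edges share a vertex of $I$.

Turn each of the three paths into a path of $G$ by listing the representatives of its edges in order. Two consecutive representatives in the same source are adjacent. Between two consecutive representatives whose edges meet at $s\in I$, insert $s$ if they are nonadjacent. We obtain three disjoint induced paths of $G$, each of length at least one, and the only edges between them form two triangles on their ends. Two of these paths have the same parity, and together they induce an even hole. This contradiction proves Theorem~\ref{heavy}. \qed

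\section{Proof of Theorem~\ref{main}}

Let $F,v,A,B,O$ be as in Section 2, and let $w:V(F)\to[0,\frac12]$ be a weight function under which every clique has weight at most 1. A vertex $u\in A\cup B$ is {\em $\gamma$-light} if every clique in $N(u)\cap O$ has weight at most $1-\gamma$. Given $\delta>0$, a clique $K\subseteq O$ is {\em full} if $w(K)>1-\delta$. The main work lies in the next lemma.

\begin{lemma}\label{local}
Let $J\ge1$ be an integer, let $r=2J+1$, and let $0<\sigma\le\frac1{100}$. Suppose that
$$0<\delta<\gamma_1\le\eta_1,\qquad 7\eta_j<\gamma_{j+1}\le\eta_{j+1}\ \ (1\le j<r),\qquad \eta_r\le\sigma/12.$$
Let $A\supseteq A_1\supseteq\cdots\supseteq A_r$ and $B\supseteq B_1\supseteq\cdots\supseteq B_r$, where $A_j$ and $B_j$ consist of $\gamma_j$-light vertices and each has weight at least $1-3\eta_j$. Suppose also that the vertices of $A\cup B$ that are not $4\sigma$-light have total weight at most $\frac14$. Then one of the following holds.
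\begin{itemize}
\item[(I)] Some pair $(a,b)\in A_1\times B_1$ is covered by no full clique.
\item[(II)] Possibly after exchanging $A$ and $B$, there are distinct $a_1,\ldots,a_J\in A_1$ and a set $B^*\subseteq B_1$ anticomplete to them, with $w(B^*)\ge\sigma/2$, such that for each $b\in B^*$, no full clique covers two of the pairs $(a_1,b),\ldots,(a_J,b)$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{main}, given Lemma~\ref{local}.}
With $g$ as in Theorem~\ref{heavy}, let
$$\sigma=\min\Big\{\frac{g(1/100)}4,\frac1{100}\Big\},\quad C_0=\frac{400}\sigma,\quad \kappa=\frac1{1+4C_0/\sigma},\quad J=\Big\lceil\frac{150}\kappa\Big\rceil,\quad r=2J+1.$$
Let $\eta_r=\sigma/12$. For $j=r,r-1,\ldots,1$, let $\gamma_j=\min\{\eta_j,\ g(\eta_j/(200r))\}$ and, if $j>1$, let $\eta_{j-1}=\gamma_j/8$. Finally, let
$$C_1=\frac{800}{\eta_1},\qquad D=\Big\lceil\frac{100(J+1)C_1}{\eta_1}\Big\rceil,\qquad \delta=\frac{\gamma_1}{10J},\qquad \varepsilon=\frac{\kappa\delta}{16D}.$$
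These are absolute constants, and they satisfy the inequalities in Lemma~\ref{local}.

Suppose that $G$ is even hole-free with $n$ vertices and clique number $\omega$, and that $W:=n/\omega>(2-\varepsilon)\alpha(G)$. Then $\omega\ge2$. We dismantle $G$ by deletions and foldings. Vertices of $G$ are called {\em old} and have weight $1/\omega$. Marks have weight 0. Adjacency between old vertices never changes, so every clique has weight at most 1 throughout. The degree of an old vertex always means its degree in $G$. We also build a stable set $P$ of $G$, which is initially empty.

While the current graph $F$ is nonempty, we perform the following {\em step}. Choose a bisimplicial vertex $v$ of $F$, with sides $A$ and $B$. An old vertex is {\em usable} if it has degree at most $C_1\omega$ and is adjacent to fewer than $D$ of the ports used in earlier steps. The step is {\em cheap} if $\min\{w(A),w(B)\}\le1-\delta$. It is {\em regular} if it is not cheap and, within $A\cup B$,
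\begin{itemize}
\item[(R1)] the vertices that are not $4\sigma$-light weigh at most $\frac14$;
\item[(R2)] the old vertices of degree greater than $C_0\omega$ weigh at most $\sigma/4$;
\item[(R3)] the old vertices that are not usable weigh at most $\eta_1$;
\item[(R4)] for each $j$, the vertices that are not $\gamma_j$-light weigh at most $\eta_j$.
\end{itemize}
If the step is not regular, delete $N[v]$. If it is regular, let $A_j$ and $B_j$ be the sets of usable $\gamma_j$-light vertices of $A$ and $B$. Each has weight at least $1-\delta-\eta_1-\eta_j\ge1-3\eta_j$, so Lemma~\ref{local} applies.

If (I) holds, the step has {\em type I}, and we fold at $(\{a\},b)$. Otherwise it has {\em type II}. In that case, if $B^*$ contains a vertex $b$ of degree at most $C_0\omega$ with no neighbor in $P$, we fold at $(\{a_1,\ldots,a_J\},b)$, add $b$ to $P$, and call the step {\em active}. If there is no such $b$, we just delete $N[v]$.

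By Lemma~\ref{fold}, the graph stays even hole-free and its stability number drops at every step. So the process ends after $m\le\alpha(G)$ steps. Every step removes weight at most 2, and a cheap step removes at most $2-\delta$. Hence $(2-\varepsilon)m<W\le2m$, and
\begin{equation}\label{cheap}
\mbox{at most $\varepsilon m/\delta=\kappa m/(16D)$ steps are cheap.}
\end{equation}

\begin{claim}\label{regular}
At least $0.8m$ steps are regular.
\end{claim}

\begin{proof}
Let $\mathcal A$ consist of the sets of old vertices of all the sides. These are at most $2m\le2n/\omega$ pairwise disjoint cliques of $G$. An old vertex that is not $\gamma$-light at its step is $\gamma$-heavy with respect to $\mathcal A$.

By Theorem~\ref{heavy} and $W\le 2m$, the vertices counted in (R1) have total weight at most $m/50$ over all steps. For each $j$, those counted in (R4) have total weight at most $\eta_jm/(100r)$. So (R1) fails at most $0.08m$ times and (R4) at most $0.01m$ times.

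By (\ref{degree}), the vertices counted in (R2) have total weight at most $8m/C_0=\sigma m/50$, so (R2) fails at most $0.08m$ times. There are at most $(J+1)m$ ports, each of degree at most $C_1\omega$. So the vertices counted in (R3) have total weight at most $8m/C_1+(J+1)mC_1/D\le\eta_1m/50$, and (R3) fails at most $0.02m$ times. By (\ref{cheap}), at most $0.01m$ steps are cheap.
\end{proof}

All ports are old. So an old vertex is adjacent to a mark exactly when it is adjacent in $G$ to one of its ports. Likewise, two marks from different steps are adjacent exactly when a port of one is adjacent in $G$ to a port of the other. Call a step {\em spoiled} if one of the marks it creates is removed in a cheap step.

\begin{claim}\label{spoiled}
At most $\kappa m/4$ steps are spoiled.
\end{claim}

\begin{proof}
The two ports of a mark were usable when it was created. So it is adjacent to marks from at most $2(D-1)$ earlier steps. Therefore a clique contains marks from at most $2D$ steps. A step removes two cliques, and the claim follows from (\ref{cheap}).
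\end{proof}

Let $z$ be a mark with ports $a,b$ that is removed in a step that is not cheap. Then $z$ belongs to a side of that step, or it is the chosen bisimplicial vertex, in which case we assign it to either side. Let $K(z)$ be the set of old vertices of this side. In the graph in which $a,b$ were chosen, $K(z)$ is a full clique covering $(a,b)$. It follows that every step of type I is spoiled.

By Claims~\ref{regular} and \ref{spoiled}, at least $0.75m$ steps have type II. In a type II step that is not active, (R2) shows that $B^*$ contains neighbors of $P$ of total weight at least $\sigma/4$. All neighbors of $P$ together weigh at most $C_0|P|$, so there are at most $4C_0|P|/\sigma$ such steps. Hence $|P|\ge0.75\kappa m$. Call a step {\em good} if it is active and not spoiled. By Claim~\ref{spoiled},
\begin{equation}\label{good}
\mbox{at least $\kappa m/2$ steps are good.}
\end{equation}

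From now on we consider only marks of good steps. Let $z$ be one, with ports $a$ and $b$, where $b\in P$. By (O2), $K(z)$ is partitioned into $X(z)=K(z)\cap N(a)$ and $Y(z)=K(z)\cap N(b)$. Since $a$ is $\gamma_1$-light, $w(Y(z))>\gamma_1-\delta$. By (II), the $J$ marks $z$ of one step have different, and hence disjoint, cliques $K(z)$. Call $z$ {\em small} if $w(Y(z))\le\frac13$.

\begin{claim}\label{three}
For each $K\in\mathcal A$, the family $\{Y(z): z\mbox{ small},\ K(z)=K\}$ has at most three inclusion-minimal members.
\end{claim}

\begin{proof}
Two marks $z,z'$ with $K(z)=K(z')=K$ are adjacent and come from different steps. Let their ports be $a,b$ and $a',b'$. Since $P$ is stable, one of $aa'$, $ab'$, $a'b$ is an edge of $G$. Suppose that both marks are small, and apply (O1). If $aa'$ is an edge, then $X(z)$ and $X(z')$ are comparable, and so are $Y(z)$ and $Y(z')$. If $ab'$ is an edge, then $X(z)$ and $Y(z')$ are comparable. As $w(X(z))>\frac13$, this gives $Y(z')\subseteq X(z)$, so $Y(z)$ and $Y(z')$ are disjoint. The case of $a'b$ is symmetric.

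So if the claim fails, there are four such marks $z_1,\ldots,z_4$, with ports $a_i,b_i$, whose sets $Y(z_i)$ are pairwise disjoint. Then the $a_i$ are pairwise nonadjacent, and each of the six pairs of marks supplies an edge $a_ib_j$ with $i\ne j$. Hence we may assume that $b_1$ is adjacent to $a_2$ and $a_3$. A vertex $x\in Y(z_4)$ is adjacent to $a_2$ and $a_3$ but not to $b_1$. So $xa_2b_1a_3x$ is a 4-hole of $G$, a contradiction.
\end{proof}

For each nonempty $K\in\mathcal A$, choose a uniformly random vertex of $K$, and one of each minimal set in Claim~\ref{three}. Let $Z$ be the set of chosen vertices, so that $|Z|\le8m$.

Call $y\in Y(z)$ {\em clean for $z$} if it is not complete to $K(z')$ for any other mark $z'$ of the same step. Each $K(z')$ has weight greater than $1-\delta$. So the vertices of $Y(z)$ that are not clean weigh less than $J\delta=\gamma_1/10$. If $z$ is small, then $Y(z)$ contains one of the minimal sets, and that set weighs more than $\gamma_1-\delta$. If $z$ is not small, then $w(Y(z))>\frac13$. In either case, $Z$ contains a vertex clean for $z$ with probability at least $\frac14$. By (\ref{good}), we may fix $Z$ so that this happens for at least $J\kappa m/8$ marks.

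Consider a good step, with its vertex $b\in P$. For each of its marks that has a clean vertex in $Z$, take one such vertex, and let $I_b$ be the resulting set. Then $I_b\subseteq N(b)\cap Z$. By (II) and Lemma~\ref{twocliques}, applied in the graph of that step, $I_b$ is stable. Moreover, $\sum_b|I_b|\ge J\kappa m/8$.

Now take an elimination ordering of $G$, and count the pairs $b,y$ with $y\in I_b$. Since $I_b$ is stable, each $b$ has at most two later neighbors in $I_b$. Since $P$ is stable, each $y$ has at most two later neighbors in $P$. Therefore
$$\frac{J\kappa m}8\le\sum_b|I_b|\le2|P|+2|Z|\le18m,$$
contrary to $J\ge150/\kappa$. This proves the first assertion of Theorem~\ref{main}.

By linear programming duality, the fractional clique cover number of $G$ is the maximum of $\sum_ux_u$ over all nonnegative vectors $x$ that sum to at most 1 on every clique. Take an optimal $x$ and a positive integer $N$ such that every $Nx_u$ is an integer. Blow up each vertex $u$ into a clique of size $Nx_u$. The resulting graph is even hole-free, its clique number is at most $N$, and its stability number is at most $\alpha(G)$. The first assertion gives $\sum_ux_u\le(2-\varepsilon)\alpha(G)$, which is the second. \qed

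\subsection{Proof of Lemma~\ref{local}}

Suppose that (I) fails, so every pair in $A_1\times B_1$ is covered by a full clique. If a full clique $K$ covers such a pair $(a,b)$, then by (O2) it is partitioned into $X=K\cap N(a)$ and $Y=K\cap N(b)$. Both parts are nonempty, since $a$ and $b$ are $\gamma_1$-light and $\delta<\gamma_1$. Every edge between $X$ and $Y$ is a link of $(a,b)$.

For each $j$, simultaneously remove from $A_j$ the vertices complete to $B_j$, and from $B_j$ the vertices complete to $A_j$. Each set loses weight at most $3\eta_j$, and the two sequences remain decreasing. So we now have
$$w(A_j),\,w(B_j)\ge1-6\eta_j,$$
and no vertex of $A_j$ or $B_j$ is complete to the other set. In particular, a clique complete to $A_j$ or to $B_j$ has weight at most $6\eta_j$.

Let $A_j^+$ be the set of vertices of $A_j$ with a neighbor in $B_j$, and let $A_j^-=A_j\setminus A_j^+$. Define $B_j^+$ and $B_j^-$ in the same way. By (O1), some vertex of $A_j$ has a smallest neighborhood in $B_j$, and any member of that neighborhood would be complete to $A_j$. Hence $A_j^-\neq\emptyset$, and likewise $B_j^-\ne\emptyset$.

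A {\em $j$-trace in $A$} is a proper subset of $A_j$ of the form $N(x)\cap A_j$, where $x\in O$ has a neighbor $y\in O$ that has a neighbor in $B_j^-$. Define $j$-traces in $B$ symmetrically. By (O2), such a vertex $y$ is anticomplete to $A_j$, and so is the clique $B_j^-$. Therefore Lemma~\ref{laminar} shows that
\begin{equation}\label{traces}
\mbox{two $j$-traces that intersect are comparable.}
\end{equation}

For $j<r$, a vertex $a\in A_j^-\setminus A_{j+1}$ is a {\em $j$-branch} if it satisfies both of the following.
\begin{itemize}
\item[(B1)] Either $A_{j+1}\subseteq A_j^+$, or some $j$-trace contains $A_{j+1}$ but not $a$.
\item[(B2)] If $A_j^+\ne\emptyset$, then $F[O]$ has an edge $x^*y^*$ such that $x^*$ is adjacent to $a$ and anticomplete to $A_j^+$, and $y^*$ is complete to $B_j$.
\end{itemize}
Define $j$-branches in $B$ symmetrically.

\begin{claim}\label{branch}
For each $j<r$, there is a $j$-branch in $A$ or in $B$.
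\end{claim}

\begin{proof}
Suppose first that $A_j$ is anticomplete to $B_j$. If some $j$-trace contains $A_{j+1}$, then every vertex of $A_j$ outside that trace is a $j$-branch, and the same holds for $B$. So assume that there is no such trace on either side.

The set $A_{j+1}$ has weight greater than $\frac12$, so it has at least two vertices. By (\ref{traces}), there are distinct $a_1,a_2\in A_{j+1}$ that lie in no common $j$-trace. Choose $b_1,b_2\in B_{j+1}$ in the same way. For $i,k\in\{1,2\}$, let $K=X\cup Y$ be a full clique covering $(a_i,b_k)$. Since $b_k$ is $\gamma_{j+1}$-light, $w(X)>\gamma_{j+1}-\delta>6\eta_j$. So some $x\in X$ is not complete to $A_j$. Then $N(x)\cap A_j$ is a $j$-trace containing $a_i$, and hence $x$ is nonadjacent to $a_{3-i}$. Similarly, some $y\in Y$ is nonadjacent to $b_{3-k}$. The four edges $xy$ obtained in this way contradict Lemma~\ref{square}.

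Now suppose that $A_j^+$ and $B_j^+$ are nonempty. By (\ref{traces}), the set $A_j^+$ and the $j$-traces containing it form a chain. Let $S$ be the largest set of this chain; it is a proper subset of $A_j$. Choose $a\in A_j\setminus S$, taking $a\in A_{j+1}$ if possible. Define $T\subsetneq B_j$ and $b\in B_j\setminus T$ symmetrically. Then $a\in A_j^-$ and $b\in B_j^-$. Let $K=X\cup Y$ be a full clique covering $(a,b)$.

The bipartite graph between $A_j^+$ and $B_j^+$ has no isolated vertex, so it is connected by (O1). Lemma~\ref{type} applies to each of its edges. Hence, up to symmetry, $X$ is anticomplete to $A_j^+$ and $Y$ is complete to $B_j^+$. For $y\in Y$, the set $N(y)\cap B_j$ contains $B_j^+\cup\{b\}$. By the choice of $T$, it is not a $j$-trace, so it equals $B_j$. Thus $Y$ is complete to $B_j$, which gives (B2).

It also follows that $w(Y)\le6\eta_j$, so $w(X)>1-\delta-6\eta_j>1-\gamma_{j+1}$. Hence $a$ is not $\gamma_{j+1}$-light, and $a\notin A_{j+1}$. By the choice of $a$, we have $A_{j+1}\subseteq S$. This gives (B1), so $a$ is a $j$-branch.
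\end{proof}

Since $r-1=2J$, we may assume by Claim~\ref{branch} that there are $j_1<\cdots<j_J$ and a $j_i$-branch $a_i\in A$ for each $i$. These vertices are distinct, and they are anticomplete to $B_r$. We define $B^*\subseteq B_r$ in one of two ways.
\begin{itemize}
\item If $w(A_r^+)\le\sigma$, let $B^*$ be the set of $4\sigma$-light vertices of $B_r$.
\item If $w(A_r^+)>\sigma$, let $B^*$ be the set of vertices of $B_r$ that are not complete to $A_r^+$.
\end{itemize}
Recall that $w(B_r)\ge1-\sigma/2$. We discard weight at most $\frac14$ from $B_r$ in the first case, and at most $1-\sigma$ in the second. So $w(B^*)\ge\sigma/2$.

\begin{claim}\label{separate}
Let $a\in A$ be a $j$-branch, let $b\in B^*$, and let $a'\in A_{j+1}\setminus N(b)$. Then no full clique covers both $(a,b)$ and $(a',b)$.
\end{claim}

\begin{proof}
Suppose that $K=X\cup Y$ does, where $Y=K\cap N(b)$ and $X$ is complete to $\{a,a'\}$. We first show that
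\begin{equation}\label{anti}
X\mbox{ is anticomplete to }A_j^+\setminus N(b).
\end{equation}
Let $a''\in A_j^+\setminus N(b)$, and let $b'\in B_j$ be a neighbor of $a''$. The edge $x^*y^*$ from (B2) is a link of $(a,b)$ with $x^*$ nonadjacent to $a''$. By Lemma~\ref{type}, applied to the edge $a''b'$, no vertex of $X$ is adjacent to $a''$. This proves (\ref{anti}).

In particular, $a'\notin A_j^+$. So by (B1), some $j$-trace $N(x_0)\cap A_j$ contains $A_{j+1}$ but not $a$. Let $y_0\in O$ be a neighbor of $x_0$ that has a neighbor $b_0\in B_j^-$, and fix $y\in Y$.

Suppose that some $x\in X$ is nonadjacent to some $a''\in A_{j+1}\setminus N(b)$. Both $x$ and $x_0$ are adjacent to $a'$. Of the two, only $x$ is adjacent to $a$, and only $x_0$ is adjacent to $a''$. The set $\{y,b,b_0,y_0\}$ is connected and contains neighbors of both $x$ and $x_0$. By (O2), it is anticomplete to $\{a,a',a''\}$. This contradicts Lemma~\ref{laminar}. Hence $X$ is complete to $A_{j+1}\setminus N(b)$, and in particular to $A_r\setminus N(b)$.

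If $w(A_r^+)>\sigma$, then $b$ has a nonneighbor in $A_r^+\subseteq A_j^+$. This vertex is complete to $X$, contrary to (\ref{anti}). If $w(A_r^+)\le\sigma$, then $X$ is complete to $A_r^-$, which has weight at least $1-\frac32\sigma$. Since $b$ is then $4\sigma$-light,
$$w(K)=w(X)+w(Y)\le\tfrac32\sigma+1-4\sigma<1-\delta,$$
contrary to $K$ being full.
\end{proof}

For $i<k$, the vertex $a_k$ belongs to $A_{j_i+1}$ and has no neighbor in $B^*$. So Claim~\ref{separate} gives (II), and Lemma~\ref{local} is proved. \qed

\medskip

\noindent{\bf Remark:} The constant $\varepsilon$ that we obtain is extremely small, because Theorem~\ref{heavy} is applied once for each of the $r$ levels. Clique blowups of the 5-hole show that $\varepsilon\le\frac34$.

Theorem~\ref{main} bounds $|V(H)|/\alpha(H)$ for every induced subgraph $H$ of an even hole-free graph. To bound the fractional chromatic number in the same way, one would need its analogue for stable sets of maximum weight. Our proof does not give this. A folding deletes both sides of a bisimplicial vertex, which is too expensive when the vertices in those sides are worth much more than the bisimplicial vertex itself. The weighted version seems to be the natural next step towards Problem~\ref{pro}.

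\begin{thebibliography}{99}

\bibitem{BM08} J. A. Bondy and U. S. R. Murty, {\em Graph Theory}, Springer, 2008.

\bibitem{CCH18} K. Cameron, S. Chaplick and C. T. Ho\`ang, On the structure of (pan, even hole)-free graphs, {\em J. Graph Theory} 87 (2018) 108--129.

\bibitem{CdHV2018} K. Cameron, M. V. G. da Silva, S. Huang and K. Vu\v{s}kovi\'c, Structure and algorithms for (cap, even hole)-free graphs, {\em Discrete Math.} 341 (2018) 463--473.

\bibitem{CXX} R. Chen, B. Xu and Y. Xu, The optimal binding function for (cap, even hole)-free graphs, arXiv:2506.19580.

\bibitem{CS2023} M. Chudnovsky and P. Seymour, Even-hole-free graphs still have bisimplicial vertices, {\em J. Combin. Theory Ser. B} 161 (2023) 331--381.

\bibitem{DZ} C. Deng and X. Zhu, Optimal binding function for (cap, even hole)-free graphs with no short odd holes, arXiv:2607.27850.

\bibitem{EHW} Ch. Ebenegger, P. L. Hammer and D. de Werra, Pseudo-Boolean functions and stability of graphs, {\em Ann. Discrete Math.} 19 (1984) 83--97.

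\bibitem{GS} A. M. H. Gerards and F. B. Shepherd, The graphs with all subgraphs $t$-perfect, {\em SIAM J. Discrete Math.} 11 (1998) 524--545.

\bibitem{G75} A. Gy\'arf\'as, On Ramsey covering-numbers, in {\em Infinite and Finite Sets}, North-Holland, 1975, 801--816.

\bibitem{HZC} S. Huang, Y. Zhou and Y. Chang, The optimal chromatic bound for even-hole-free graphs without induced seven-vertex paths, arXiv:2602.04403.

\bibitem{KMV2009} T. Kloks, H. M\"uller and K. Vu\v{s}kovi\'c, Even-hole-free graphs that do not contain diamonds: a structure theorem and its consequences, {\em J. Combin. Theory Ser. B} 99 (2009) 733--800.

\bibitem{KO} D. K\"uhn and D. Osthus, Induced subdivisions in $K_{s,s}$-free graphs of large average degree, {\em Combinatorica} 24 (2004) 287--304.

\bibitem{LSW} F. Liu, S. Sun and Y. Wang, Optimal coloring of \{cap, even hole\}-free graphs with no short odd holes, arXiv:2607.25396.

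\bibitem{M72} W. Mader, Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro\ss er Kantendichte, {\em Abh. Math. Sem. Univ. Hamburg} 37 (1972) 86--97.

\end{thebibliography}

\end{document}
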